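\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}

\title[An algebraic proof of $\boxplus$-infinite divisibility]{An algebraic proof that the normal distribution is $\boxplus$-infinitely divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Belinschi, Bo\.zejko, Lehner
and Speicher that the Askey-Wimp-Kerov distributions $\mu_c$, $-1\le c\le 0$,
are freely infinitely divisible. The case $c=0$ is the normal distribution.
We show that the shifted free cumulants are positive definite by a
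Gram-Schmidt induction: their quadratic recursion expresses the squared norm of
each new orthogonal polynomial as a sum of squares of lower degree.
No analytic continuation is needed.
\end{abstract}

\maketitle

\section{Introduction}

We will show that the free infinite divisibility of the normal distribution can
be read off directly from the recursion for its free cumulants.

The result is due to Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS}, who
answered a question of P\'erez-Abreu. Their theorem covers the Askey-Wimp-Kerov
distributions $\mu_c$ for all $c\in[-1,0]$, a family which leads from
$\mu_{-1}=\delta_0$ to the standard normal law $\mu_0$. The first half of their
paper reduces the normal case to the positive definiteness of the sequence
$$
1,\ 0,\ 1,\ 0,\ 4,\ 0,\ 27,\ 0,\ 248,\ \dots,
$$
which counts connected pairings, and explains that attempts to obtain this
positivity from combinatorial models did not succeed. The proof in the second
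half is analytic. It uses the density of $\mu_c$ in terms of parabolic cylinder
functions, continues the reciprocal Cauchy transform to a meromorphic function
on the plane, studies it on the imaginary axis, and follows the preimages of
horizontal lines in order to invert it on the upper half-plane.

Here we prove the positivity directly, for the whole range of $c$ at once. Let
$L$ be the linear functional on polynomials which sends $x^n$ to the free
cumulant of $\mu_c$ of order $n+2$, and let $M(f)=L(f)-cf(0)$. If $p$ is
$L$-orthogonal to all polynomials of lower degree, then the recursion for the
cumulants turns into the identity
$$
L(p^2)=(1+c)\,p(0)^2+(L\otimes M)\left[\left(\frac{p(x)-p(y)}{x-y}\right)^{2}\right].
$$
The difference quotient has lower degree than $p$ in each variable. So for
$-1<c\le0$ positivity passes from each degree to the next, and the theorem follows.

\subsection{Related work}
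Several other proofs are known for $c=0$. The normal law is a limit of
$q$-Gaussian laws \cite{ABBL}, of ultraspherical laws \cite{AB}, and of Student
laws with rational Cauchy transforms \cite{Has}, all of which have been shown to
be freely infinitely divisible. Hasebe and Ueda \cite{HU} treat the normal law
itself by constructing a domain which the reciprocal Cauchy transform maps onto
the upper half-plane. Like \cite{BBLS}, these proofs rest on the analytic
continuation of an inverse Cauchy transform; the absence of a proof of another
kind is pointed out in \cite{AB}. The analytic method gives additional
information, such as free selfdecomposability \cite{HST} and fine properties of
the free L\'evy measure \cite{HU}, which we do not pursue.

Most of our ingredients are known. The Riccati equation for $\mu_c$ is in
Kerov's paper \cite{Ker}, and it is also the starting point of the proof in
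\cite{BBLS}. For $c=0$ the recursion is Riordan's \cite{Rio}, and the plan of
proving positivity from it is that of \cite[Section 2]{BBLS}. The second order
difference quotient used below is familiar from the generator of free Brownian
motion \cite{BS,Ans}. What we believe to be new is the identity displayed above
and the induction based on it.

Section 2 derives the recursion and writes it in terms of difference quotients.
Section 3 contains the induction and the proof of the theorem.

\section{Combinatorial considerations}

All series in this section are formal Laurent series in $1/z$. We write
$O(z^k)$ for a series containing no power of $z$ higher than $z^k$.

\subsection{Free cumulants}
Let $\mu$ be a probability measure with moments $m_n$ of all orders and with
$m_1=0$. Put
$$
G(z)=\sum_{n\ge0}\frac{m_n}{z^{n+1}},\qquad F(z)=\frac1{G(z)}=z+O(z^{-1}).
$$
The \emph{free cumulants} $\kappa_n$ of $\mu$ are given by $\kappa_1=0$ and
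\begin{equation}\label{eq:phi}
F\bigl(z+\phi(z)\bigr)=z,\qquad
\phi(z)=\sum_{n\ge0}\frac{\kappa_{n+2}}{z^{n+1}} .
\end{equation}
They add under free convolution, and the first $n$ free cumulants determine the
first $n$ moments; see \cite[Lecture 12]{NS}.

\subsection{The Askey-Wimp-Kerov distributions}
For $c>-1$, the distribution $\mu_c$ of \cite{AW,Ker} is the probability measure
with Cauchy transform
\begin{equation}\label{eq:cf}
\int_\RR\frac{d\mu_c(t)}{z-t}
=\cfrac{1}{z-\cfrac{c+1}{z-\cfrac{c+2}{z-\ddots}}}\ ,
\end{equation}
and one sets $\mu_{-1}=\delta_0$. Equivalently, $\mu_c$ is the orthogonality
measure of the polynomials given by $H_0=1$, $H_1=x$ and
$H_{n+1}=xH_n-(c+n)H_{n-1}$. For $c=0$ these are the Hermite polynomials, so
$\mu_0$ is the standard normal law. Since $\sum_{n\ge1}(c+n)^{-1/2}=\infty$,
Carleman's criterion for Jacobi matrices shows that $\mu_c$ is determined by its
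moments \cite{Akh}. Its mean is zero, and its moment series is the formal
expansion of \eqref{eq:cf}. Writing $F_c$ for the series $F$ of $\mu_c$, we
therefore have
\begin{equation}\label{eq:shift}
F_c=z-\frac{c+1}{F_{c+1}},\qquad c>-1.
\end{equation}
This relation alone implies Kerov's Riccati equation.

\begin{lemma}\label{lem:riccati}
For $c>-1$ we have $F_c'=F_c\,(z-F_c)-c$.
\end{lemma}
\begin{proof}
Let $E_c=F_c'+F_c(F_c-z)+c$. Substituting \eqref{eq:shift} gives
$$
E_c=(c+1)\left(1+\frac{F_{c+1}'}{F_{c+1}^2}-\frac{z}{F_{c+1}}
+\frac{c+1}{F_{c+1}^2}\right)=\frac{c+1}{F_{c+1}^2}\,E_{c+1}.
$$
Now $F_c^{-2}=O(z^{-2})$ and $E_c=O(1)$ for every $c>-1$. Iterating $k$ times
yields $E_c=O(z^{-2k})$ for all $k$, so $E_c=0$.
\end{proof}

\subsection{A recursive formula}
Fix $c>-1$ and define two linear functionals on $\RR[x]$ by
$$
L(x^n)=\kappa_{n+2}(\mu_c),\qquad M(f)=L(f)-c\,f(0).
$$
Their tensor product acts on $\RR[x,y]$ by $(L\otimes M)(x^iy^j)=L(x^i)M(x^j)$.
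For $f\in\RR[x]$ let
$$
(Df)(x,y)=\frac{\partial}{\partial x}\,\frac{f(x)-f(y)}{x-y}\ \in\RR[x,y].
$$

\begin{prop}\label{prop:rec}
For every $f\in\RR[x]$,
\begin{equation}\label{eq:rec}
L(f)=(1+c)\,f(0)+(L\otimes M)(Df).
\end{equation}
\end{prop}
\begin{proof}
Differentiating \eqref{eq:phi} gives $F_c'(z+\phi)\,(1+\phi')=1$, while
Lemma~\ref{lem:riccati} gives $F_c'(z+\phi)=z\phi-c$. Thus
$(z\phi-c)(1+\phi')=1$, that is,
$$
\phi=\frac{1+c}{z}+(-\phi')\left(\phi-\frac cz\right).
$$
Here $-\phi'=\sum_i(i+1)L(x^i)z^{-i-2}$ and $\phi-c/z=\sum_jM(x^j)z^{-j-1}$.
Comparing the coefficients of $z^{-n-1}$, we find
\begin{equation}\label{eq:coeff}
L(x^n)=(1+c)\,\delta_{n,0}+\sum_{i+j=n-2}(i+1)\,L(x^i)\,M(x^j).
\end{equation}
As $Dx^n=\sum_{i+j=n-2}(i+1)x^iy^j$, this is \eqref{eq:rec} for $f=x^n$.
\end{proof}

For $c=0$ we have $M=L$, and \eqref{eq:coeff} is a form of Riordan's recursion
for the numbers of connected pairings; compare \cite{Leh} and
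\cite[Section 2]{BBLS}.

\section{Algebraic proof of the theorem}

We can now prove the main result of \cite{BBLS}.

\begin{theorem}\label{main}
For every $c\in[-1,0]$ the distribution $\mu_c$ is freely infinitely divisible.
\end{theorem}

Call a linear functional $\Lambda$ \emph{positive definite} on a space of real
polynomials if $\Lambda(f^2)>0$ for each nonzero $f$ in that space. We use the
standard cumulant criterion for free infinite divisibility, which is proved for
compactly supported measures in \cite[Lecture 13]{NS}. Since $\mu_c$ has
unbounded support, we include the routine approximation argument.

\begin{lemma}\label{lem:criterion}
Let $\mu$ be a probability measure of mean zero which is determined by its
moments. If the functional $x^n\mapsto\kappa_{n+2}(\mu)$ is positive definite on
$\RR[x]$, then $\mu$ is freely infinitely divisible.
\end{lemma}
\begin{proof}
By Gauss quadrature \cite[Theorem I.6.1]{Chi}, for each $N$ there are real nodes
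$x_1,\dots,x_N$ and positive weights $w_1,\dots,w_N$ with
$\kappa_{n+2}(\mu)=\sum_kw_kx_k^n$ for $0\le n<2N$. For each $k$ there is a
compactly supported, freely infinitely divisible law with $\kappa_1=0$ and
$\kappa_{n+2}=w_kx_k^n$ for all $n\ge0$. It is the centered free Poisson law of
rate $w_k/x_k^2$ and jump size $x_k$, or the semicircle law of variance $w_k$ if
$x_k=0$ \cite[Lecture 12]{NS}. The free convolution $\lambda_N$ of these $N$
laws is freely infinitely divisible and has the same moments as $\mu$ up to
order $2N+1$. Hence $\lambda_N\to\mu$ weakly, by the method of moments. Finally,
a weak limit of freely infinitely divisible laws is freely infinitely divisible
\cite{BV}, \cite[Theorem 5.13]{BNT}.
\end{proof}

The next identity is a case of the Leibniz rule for divided differences.

\begin{lemma}\label{lem:leibniz}
Let $p\in\RR[x]$ and $q(x,y)=\dfrac{p(x)-p(y)}{x-y}$. Then
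$D(p^2)=2\,p(x)\,\partial_xq+q^2$.
\end{lemma}
\begin{proof}
We have
$$
D(p^2)=\partial_x\bigl[(p(x)+p(y))\,q\bigr]
=(p(x)+p(y))\,\partial_xq+p'(x)\,q .
$$
Insert $p(y)=p(x)-(x-y)q$ and $p'(x)=q+(x-y)\,\partial_xq$. The two terms
containing $x-y$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\mu_{-1}=\delta_0$ is trivial, so let $-1<c\le0$. Denote by $V_n$ the
space of real polynomials of degree less than $n$. By Lemma~\ref{lem:criterion}
it suffices to show that $L$ is positive definite on every $V_n$. This holds for
$n=1$, because $L(1)=1+c>0$.

Suppose that $L$ is positive definite on $V_n$. Then so is $M$, since
$$
M(f^2)=L(f^2)-c\,f(0)^2\ge L(f^2).
$$
A tensor product of inner products is an inner product, so $L\otimes M$ is
positive definite on $V_n\otimes V_n$, the space of polynomials of degree less
than $n$ in each of $x$ and $y$.

By Gram-Schmidt there is a monic polynomial $p$ of degree $n$ such that
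$L(pf)=0$ for all $f\in V_n$; this step needs positivity only on $V_n$. The
difference quotient $q$ of $p$ is a nonzero element of $V_n\otimes V_n$. The
derivative $\partial_xq$ also lies in $V_n\otimes V_n$, so
$(L\otimes M)\bigl(p(x)\,\partial_xq\bigr)=0$ by the choice of $p$.
Proposition~\ref{prop:rec} and Lemma~\ref{lem:leibniz} now give
\begin{equation}\label{eq:key}
L(p^2)=(1+c)\,p(0)^2+(L\otimes M)(q^2)>0 .
\end{equation}
Every element of $V_{n+1}$ has the form $\alpha p+f$ with $\alpha\in\RR$ and
$f\in V_n$, and $L\bigl((\alpha p+f)^2\bigr)=\alpha^2L(p^2)+L(f^2)$. Thus $L$ is
positive definite on $V_{n+1}$, which completes the induction.
\end{proof}

Taking $c=0$ we obtain the result of the title.

\begin{corollary}
The standard normal law is $\boxplus$-infinitely divisible.
\end{corollary}

We close with an example of the induction step and a comment on the range of $c$.

\begin{remark}
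For $c=0$ the first orthogonal polynomials of $L$ are $1$, $x$ and $x^2-1$, with
squared norms $1$, $1$ and $3$. The next one is $p=x^3-4x$, and
$$
q=(x^2-1)+(y^2-1)+xy-2
$$
is a sum of four orthogonal terms. So \eqref{eq:key} gives $L(p^2)=3+3+1+4=11$,
in agreement with $\kappa_8-8\kappa_6+16\kappa_4=27-32+16$.
\end{remark}

\begin{remark}
The hypothesis $c\le0$ enters only through the inequality $M(f^2)\ge L(f^2)$.
Some such restriction is necessary: according to the computer calculations
reported in \cite{BBLS}, neither $\mu_{9/10}$ nor $\mu_1$ is freely infinitely
divisible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh}
N.~I. Akhiezer, \emph{The classical moment problem and some related questions in
analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{Ans}
M.~Anshelevich, \emph{Generators of some non-commutative stochastic processes},
Probab. Theory Related Fields \textbf{157} (2013), 777--815.

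\bibitem{ABBL}
M.~Anshelevich, S.~T. Belinschi, M.~Bo\.zejko and F.~Lehner, \emph{Free infinite
divisibility for $q$-Gaussians}, Math. Res. Lett. \textbf{17} (2010), 905--916.

\bibitem{AB}
O.~Arizmendi and S.~T. Belinschi, \emph{Free infinite divisibility for
ultrasphericals}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{16}
(2013); arXiv:1207.7258.

\bibitem{AW}
R.~Askey and J.~Wimp, \emph{Associated Laguerre and Hermite polynomials}, Proc.
Roy. Soc. Edinburgh Sect. A \textbf{96} (1984), 15--37.

\bibitem{BNT}
O.~E. Barndorff-Nielsen and S.~Thorbj{\o}rnsen, \emph{Classical and free
infinite divisibility and L\'evy processes}, in: Quantum independent increment
processes II, Lecture Notes in Math. 1866, Springer, 2006, 33--159.

\bibitem{BBLS}
S.~T. Belinschi, M.~Bo\.zejko, F.~Lehner and R.~Speicher, \emph{The normal
distribution is $\boxplus$-infinitely divisible}, Adv. Math. \textbf{226}
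(2011), 3677--3698; arXiv:0910.4263.

\bibitem{BV}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with
unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{BS}
P.~Biane and R.~Speicher, \emph{Stochastic calculus with respect to free
Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields
\textbf{112} (1998), 373--409.

\bibitem{Chi}
T.~S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and
Breach, New York, 1978.

\bibitem{Has}
T.~Hasebe, \emph{Free infinite divisibility for beta distributions and related
ones}, Electron. J. Probab. \textbf{19} (2014); arXiv:1305.0924.

\bibitem{HST}
T.~Hasebe, N.~Sakuma and S.~Thorbj{\o}rnsen, \emph{The normal distribution is
freely selfdecomposable}, Int. Math. Res. Not. (2019), 1758--1787;
arXiv:1701.00409.

\bibitem{HU}
T.~Hasebe and Y.~Ueda, \emph{On the free L\'evy measure of the normal
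distribution}, arXiv:2303.13926.

\bibitem{Ker}
S.~Kerov, \emph{Interlacing measures}, in: Kirillov's seminar on representation
theory, Amer. Math. Soc. Transl. Ser. 2, vol. 181, 1998, 35--83.

\bibitem{Leh}
F.~Lehner, \emph{Free cumulants and enumeration of connected partitions},
European J. Combin. \textbf{23} (2002), 1025--1031.

\bibitem{NS}
A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free
probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University
Press, 2006.

\bibitem{Rio}
J.~Riordan, \emph{The distribution of crossings of chords joining pairs of $2n$
points on a circle}, Math. Comp. \textbf{29} (1975), 215--222.

\end{thebibliography}
\end{document}
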